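\documentclass[a4paper]{jpconf}
\usepackage{amsmath, amssymb}
\usepackage{multirow}
\newcommand{\MS}{\overline{\rm MS}}
\newcommand{\ab}{\overline{a}_s}
\newcommand{\bb}{\overline{\beta}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\xb}{\overline{\xi}}
\newcommand{\xa}{\xi_{\rm AF}}
\newcommand{\xs}{\xi_{\rm SM}}
\newcommand{\Oo}{\mathcal{O}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\textit{Proof.} }{\hfill$\square$\par\medskip}

\begin{document}
\title{The polarized Bjorken sum rule in the miniMOM scheme and the all-order $\beta$-function factorization in the generalized Crewther relation beyond the Landau gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the miniMOM scheme the QCD $\beta$-function is known to factorize in the generalized Crewther relation for the gauges $\xi=0,-1,-3$ at the $\Oo(a_s^3)$ level, and only for $\xi=0$ at the $\Oo(a_s^4)$ level. We prove that $-1$ and $-3$ are the first terms of two unique flavour-independent series in $a_s$, for which the factorization is complete in every order in which it holds in the $\MS$ scheme. All gauges with this property are classified order by order. The two series are found analytically with the accuracy required at the $\Oo(a_s^5)$ level, and the $\Oo(a_s^4)$ Bjorken sum rule and Crewther relation are given in these gauges. We also show that in the background field MOM scheme the uncorrected value $\xi=-3$ gives complete factorization at the $\Oo(a_s^4)$ level, and we characterize the schemes in which it holds for every $\xi$.
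\end{abstract}

\section{Introduction}
Deep inelastic scattering of polarized leptons on polarized protons and neutrons measures the structure functions $g_1^{p}$ and $g_1^{n}$. The first moment of their difference is the Bjorken sum rule
\begin{equation}
\int\limits_0^1\Big(g_1^{p}(x,Q^2)-g_1^{n}(x,Q^2)\Big)dx=\frac16\bigg|\frac{g_A}{g_V}\bigg|\,C_{Bjp}(Q^2)~.
\end{equation}
We consider the massless flavour non-singlet part $C^{NS}_{Bjp}$ of its coefficient function for the colour group $SU(N_c)$, at $\mu^2=Q^2$. The first four terms of its expansion in the $\MS$ coupling $\ab=\overline{\alpha}_s/\pi$ were calculated in \cite{Kodaira,GL,LV,BCK}.

In the conformal limit $C^{NS}_{Bjp}$ is the inverse of the non-singlet Adler function $D^{NS}$ \cite{Crewther72}. In QCD this identity is replaced by the generalized Crewther relation (GCR) of Broadhurst and Kataev \cite{BK},
\begin{equation}
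\label{GCR}
D^{NS}C^{NS}_{Bjp}=1+\Delta_{csb}~,\qquad
\Delta_{csb}=\frac{\bb(\ab)}{\ab}\,\Kb(\ab)+\Oo(\ab^{\,M+1})~,\qquad \Kb=\sum_{i\geq1}\Kb_i\,\ab^{\,i}~.
\end{equation}
Here the $\Kb_i$ are \textit{polynomials} in the number of flavours $n_f$. This is the content of (\ref{GCR}), since any series can be divided by the $\beta$-function if inverse powers of its first coefficient $\beta_0$ are allowed. For $M=4$ the relation was established by direct calculation \cite{BCK}. Its all-order form, $M=\infty$, was argued for in \cite{GK} and derived from conformal Ward identities in \cite{Crewther97,BKM}. We take (\ref{GCR}) as input and keep $M\geq4$ explicit. Our statements at the $\Oo(a_s^4)$ level therefore do not depend on the all-order arguments.

The factorization in (\ref{GCR}) survives the transition to a wide class of gauge-independent schemes \cite{KM23}. For the gauge-dependent miniMOM (mMOM) scheme \cite{vSMS}, Kataev and Molokoedov \cite{KM17} found that it holds at the $\Oo(a_s^3)$ level in three gauges only. These are the Landau gauge $\xi=0$, the anti-Feynman gauge $\xi=-1$ and the Stefanis--Mikhailov gauge $\xi=-3$ \cite{Stefanis,Mikhailov}. The last two fail at the $\Oo(a_s^4)$ level. It was then shown in \cite{GKM} that in any MOM-like scheme $\xi=-3$ works at the $\Oo(a_s^3)$ level, while $\xi=0$ works in all orders if (\ref{GCR}) does.

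Gracey and Mason \cite{GM,MG} accommodated arbitrary $\xi$ by adding to the GCR a second term, proportional to the anomalous dimension of $\xi$. Their work is the closest to ours, and their two-term formula is our starting point. In \cite{MG} they also evaluated the $\Oo(a_s^4)$ approximation of $\Delta_{csb}$ numerically at the zero of the $\beta$-function for $n_f=16$, and saw a cubic-like dependence on $\xi$. They associated the root near $-1$ with a zero of their second coefficient function, and the root near $-3$ with the infrared stable twin \cite{Ryttov,GMRS} of the Banks--Zaks fixed point \cite{Caswell,BZ}. To our knowledge, however, the Landau gauge has remained the only gauge of a MOM-like scheme in which the original one-term GCR is known to hold beyond the third order.

In Section 2 we collect the required mMOM results, introduce two corrected gauges $\xa=-1+\Oo(a_s)$ and $\xs=-3+\Oo(a_s)$, and obtain the $\Oo(a_s^4)$ Bjorken function in them.

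In Section 3 we prove that the remainder of $\Delta_{csb}$ on division by the mMOM $\beta$-function is proportional to $\xi(\xi-\xa)(\xi-\xs)$ in all orders in which (\ref{GCR}) holds. This gives a necessary and sufficient condition for the factorization in any gauge and any order. Section 4 extends the analysis to other schemes. All series are understood as formal power series, and no new Feynman diagrams are evaluated.

\section{The Bjorken polarized sum rule in the corrected mMOM gauges}

The mMOM parameters are $a_s=\ab/[(1+\Pi)(1+\widetilde\Pi)^2]$ and $\xi=\xb(1+\Pi)$, where $\Pi$ and $\widetilde\Pi$ are the $\MS$ gluon and ghost self-energies at $q^2=-\mu^2$ \cite{vSMS,Gracey13}. With the abbreviation $n=T_Fn_f$, the inverse relation reads \cite{KM17}
\begin{align}
\label{conv}
\ab&=a_s\big(1+\delta_1a_s+\delta_2a_s^2+\delta_3a_s^3+\dots\big)~,\qquad
\delta_1=-\Big(\frac{169}{144}+\frac{\xi}{8}+\frac{\xi^2}{16}\Big)C_A+\frac59n~,\\
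\label{d2}
\delta_2&=\Big[-\frac{18941}{20736}+\frac{39}{128}\zeta_3+\Big(\frac{889}{2304}-\frac{11}{64}\zeta_3\Big)\xi+\Big(\frac{203}{2304}+\frac{3}{128}\zeta_3\Big)\xi^2-\frac{3}{256}\xi^3\Big]C_A^2\\ \nonumber
&\quad+\Big[-\frac{107}{648}+\frac{\zeta_3}{2}-\frac{5}{36}\xi-\frac{5}{72}\xi^2\Big]C_An+\Big[\frac{55}{48}-\zeta_3\Big]C_Fn+\frac{25}{81}n^2~.
\end{align}
A prime will denote $\partial/\partial\xi$. From the three-loop coefficient of \cite{KM17} we need only
\begin{align}
\label{d3}
\delta_3'(-1)&=\Big(-\frac{33955}{110592}-\frac{241}{1536}\zeta_3+\frac{95}{384}\zeta_5\Big)C_A^3\\ \nonumber
&\quad+\Big(\frac{1105}{13824}+\frac{125}{576}\zeta_3\Big)C_A^2n+\Big(\frac1{36}-\frac{\zeta_3}{9}\Big)C_An^2~.
\end{align}
We define three series $B$, $G$, $W$ by
\begin{equation}
\label{BGW}
\beta=\mu^2\frac{da_s}{d\mu^2}=-a_s^2B~,\qquad
\xi\gamma=\mu^2\frac{d\xi}{d\mu^2}=a_s\,\xi\, G~,\qquad
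\frac{\partial\ab}{\partial\xi}=a_s^2W~,
\end{equation}
so that $W=\delta_1'+\delta_2'a_s+\delta_3'a_s^2+\dots$ with $\delta_1'=-C_A(\xi+1)/8$. Write $B=\sum_{i\geq0}\beta_ia_s^i$ and $G-B=\sum_{i\geq0}\sigma_ia_s^i$. The renormalization group functions of \cite{Gracey13}, rescaled to $a_s=\alpha_s/\pi$, give
\begin{align}
\label{b01}
\beta_0&=\frac{11}{12}C_A-\frac n3~,\qquad
\beta_1=\frac{17}{24}C_A^2-\frac5{12}C_An-\frac14C_Fn+\xi(\beta_0+\sigma_0)\delta_1'~,\\
\label{s01}
\sigma_0&=-\frac{C_A}{8}(\xi+3)~,\qquad
\sigma_1=\Big(\frac{\xi(\xi+3)}{128}-\frac{17}{64}\Big)C_A^2+\frac1{16}C_An~,\\
\label{s2}
\sigma_2(-3)&=\frac{17\zeta_3-137}{128}C_A^3+\Big(\frac{17}{24}-\frac{\zeta_3}{32}\Big)C_A^2n+\frac3{64}C_AC_Fn-\frac5{48}C_An^2~.
\end{align}

In the next Section we define two gauges in all orders and derive their first terms:
\begin{align}
\label{AF}
\xa&=-1+\Big(\frac{67}{48}-\frac74\zeta_3\Big)C_Aa_s
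-\Big(\frac{271}{512}+\frac{301}{384}\zeta_3-\frac{95}{48}\zeta_5+\frac{21}{32}\zeta_3^2\Big)C_A^2a_s^2+\Oo(a_s^3)~,\\
\label{SM}
\xs&=-3-\frac34C_Aa_s+\Big(\frac{13}{64}+\frac38\zeta_3\Big)C_A^2a_s^2+\Oo(a_s^3)~.
\end{align}
These terms suffice for the $\Oo(a_s^4)$ Bjorken function. Let $c_k(\xi)$ be its mMOM coefficients, given for $k\leq4$ in \cite{KM17}. In particular $c_1=-3C_F/4$, $c_2'=3(\xi+1)C_FC_A/32$ and
\begin{equation*}
c_3'=-(\xi+1)\Big(\frac{21}{128}C_F+\frac{n}{48}\Big)C_FC_A+\Big[\frac{215}{3072}+\frac{33}{256}\zeta_3+\Big(\frac{349}{1536}-\frac{9}{256}\zeta_3\Big)\xi+\frac{27}{1024}\xi^2\Big]C_FC_A^2~.
\end{equation*}
The substitution $\xi=x_0+x_1a_s+x_2a_s^2+\dots$ leaves $c_1$ and $c_2(x_0)$ unchanged. It adds $x_1c_2'$ to $c_3$ and $x_1c_3'+x_2c_2'+x_1^2c_2''/2$ to $c_4$, all taken at $\xi=x_0$. Hence
\begin{align}
c_3^{\rm AF}&=c_3(-1)~,\qquad c_4^{\rm AF}=c_4(-1)-\frac3{64}\Big(\frac{67}{48}-\frac74\zeta_3\Big)^2C_FC_A^3~,\\
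c_3^{\rm SM}&=c_3(-3)+\frac9{64}C_FC_A^2~,\\
c_4^{\rm SM}&=c_4(-3)+\Big(\frac{551}{2048}-\frac{63}{256}\zeta_3\Big)C_FC_A^3-\frac{63}{256}C_F^2C_A^2-\frac1{32}C_FC_A^2n~.
\end{align}
For $SU(3)$ the three shifts are $-0.8453$, $1.6875$ and $-4.9014-0.1875\,n_f$. Adding them to the numbers of \cite{KM17} gives Table 1. In both corrected gauges the coefficients beyond the first remain smaller in absolute value than the $\MS$ ones, and their signs now agree with those of the Landau gauge for $n_f=3,4,5$.

\begin{table}[h]
\caption{The function $C^{NS}_{Bjp}$ for $SU(3)$. The $\MS$ and Landau gauge rows are taken from \cite{KM17}.}
\begin{center}
{\def\arraystretch{1.25}
\begin{tabular}{|c|c|l|}
\hline
$n_f$ & $\xi$ & \multicolumn{1}{c|}{$C^{NS}_{Bjp}$ at the $\Oo(a_s^4)$ level}\\ \hline
\multirow{4}{*}{3} & --- & $1-\ab-3.583\,\ab^{\,2}-20.2153\,\ab^{\,3}-175.75\,\ab^{\,4}$\\
& $0$ & $1-a_s-0.896\,a_s^2+1.4262\,a_s^3-22.96\,a_s^4$\\
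& $\xa$ & $1-a_s-1.083\,a_s^2+0.2312\,a_s^3-32.39\,a_s^4$\\
& $\xs$ & $1-a_s-0.333\,a_s^2+0.6558\,a_s^3-49.56\,a_s^4$\\ \hline
\multirow{4}{*}{4} & --- & $1-\ab-3.250\,\ab^{\,2}-13.8503\,\ab^{\,3}-102.40\,\ab^{\,4}$\\
& $0$ & $1-a_s-0.840\,a_s^2+3.0375\,a_s^3-12.34\,a_s^4$\\
& $\xa$ & $1-a_s-1.028\,a_s^2+1.8633\,a_s^3-19.34\,a_s^4$\\
& $\xs$ & $1-a_s-0.278\,a_s^2+2.2045\,a_s^3-37.20\,a_s^4$\\ \hline
\multirow{4}{*}{5} & --- & $1-\ab-2.917\,\ab^{\,2}-7.8402\,\ab^{\,3}-41.96\,\ab^{\,4}$\\
& $0$ & $1-a_s-0.785\,a_s^2+4.5099\,a_s^3-3.62\,a_s^4$\\
& $\xa$ & $1-a_s-0.972\,a_s^2+3.3566\,a_s^3-8.42\,a_s^4$\\
& $\xs$ & $1-a_s-0.222\,a_s^2+3.6144\,a_s^3-26.98\,a_s^4$\\ \hline
\end{tabular}}
\end{center}
\end{table}

\section{The generalized Crewther relation in the mMOM scheme in all orders}

We first fix the meaning of factorization. Let $\mathbb A$ be the ring of Laurent polynomials in $N_c$ with real coefficients, which contains all $SU(N_c)$ colour factors. At fixed $N_c\geq2$ one may take $\mathbb A=\mathbb R$. In both cases $\mathbb A$ has no zero divisors and $C_A$ is invertible. Since $n=11C_A/4-3\beta_0$, we can use $\beta_0$ as the variable instead of $n_f$.

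A power series in $a_s$ will be called \textit{regular} if its coefficients are polynomials in $\beta_0$ and $\xi$ over $\mathbb A$. Every self-energy diagram is polynomial in $n_f$ and in the gauge parameter. Regularity is preserved by products, by differentiation, and by composition and inversion of changes of variables that are the identity at leading order. Thus $\ab$, $B$, $G$, $W$ and $\Delta_{csb}$ are regular in all orders.

By a \textit{gauge} we mean a substitution $\xi=X$, where $X$ is a regular series not containing $\xi$. The gauges of \cite{KM17,GKM} are the special case in which $X$ is a number. The \textit{factorization holds at the $\Oo(a_s^m)$ level} in the gauge $X$ if
\begin{equation}
\label{fact}
\Delta_{csb}(a_s,X)=\frac{\beta(a_s,X)}{a_s}\,K+\Oo(a_s^{m+1})
\end{equation}
for some regular $K=\sum_{i\geq1}K_ia_s^i$. As in \cite{KM17,GKM}, $\beta$ is the mMOM function (\ref{BGW}), and $X$ is substituted after the differentiation with respect to $\mu$.

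Our tool is the simplest case of the Weierstrass division theorem.

\begin{lemma}
Let $f$ and $P=t-t_0+\Oo(a_s)$ be power series in $a_s$ whose coefficients are polynomials in $t$ over a commutative ring $\mathbb B$, with $t_0\in\mathbb B$. Then $P$ has exactly one root $t=\tau(a_s)$ among the power series over $\mathbb B$, and $f=Pq+f|_{t=\tau}$, where $q$ is a series of the same kind as $f$. A representation $f=Pq+\Oo(a_s^k)$ exists if and only if $f|_{t=\tau}=\Oo(a_s^k)$.
\end{lemma}
\begin{pf}
Let subscripts label the coefficients of the powers of $a_s$. The equation $t=t_0-\sum_{j\geq1}P_j(t)a_s^j$ fixes each coefficient of $\tau$ in terms of the preceding ones. For $r$ independent of $t$, the equation $f=Pq+r$ reads at order $a_s^k$
\[
f_k-\sum_{j<k}P_{k-j}\,q_j=(t-t_0)\,q_k+r_k~.
\]
This is polynomial division by $t-t_0$, so it determines $q_k$ and $r_k$ without introducing denominators. Setting $t=\tau$ gives $r=f|_{t=\tau}$, which proves the ``if'' part. The same substitution proves the ``only if'' part.
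\end{pf}

Apply the Lemma to $P=B=\beta_0+\Oo(a_s)$, with $t=\beta_0$ and $\mathbb B=\mathbb A[\xi]$. By (\ref{b01}) the root is
\begin{equation}
\label{root}
\beta_0=b(a_s,\xi)=\Big[\frac{C_A(7C_A+11C_F)}{16}-\frac{C_A^2}{64}\,\xi(\xi+1)(\xi+3)\Big]a_s+\Oo(a_s^2)~.
\end{equation}
This is the Banks--Zaks condition, solved for the number of flavours. For a regular $f$ we write $f^*(a_s,\xi)=f|_{\beta_0=b(a_s,\xi)}$. It is the remainder of $f$ on division by $B$.

In a gauge $X$ the series $B(a_s,X)$ likewise has a unique root $\beta_0=b_X(a_s)$, and we put $X^*=X|_{\beta_0=b_X}$. If $X$ does not depend on $n_f$, then $X^*=X$. Both $b_X$ and $b(a_s,X^*)$ are roots of $B(a_s,X^*)$, so they coincide. Therefore
\begin{equation}
\label{restr}
f(a_s,X)\big|_{\beta_0=b_X}=f^*(a_s,X^*)~.
\end{equation}

Finally, $-8W^*/C_A=\xi+1+\Oo(a_s)$ and $-8G^*/C_A=\xi+3+\Oo(a_s)$. By the Lemma with $t=\xi$ and $\mathbb B=\mathbb A$, the equations
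\begin{equation}
\label{def}
W^*(a_s,\xa)=0~,\qquad G^*(a_s,\xs)=0
\end{equation}
have unique solutions, which do not depend on $n_f$. This is the all-order definition of the two corrected gauges.

\begin{theorem}
In the mMOM scheme
\begin{equation}
\label{main}
\Delta_{csb}^*=\frac{C_A^2}{64}\,a_s^3\;\xi\,(\xi-\xa)(\xi-\xs)\,\big(\Kb_1+\Oo(a_s)\big)+\Oo(a_s^{M+1})~,
\end{equation}
where $\Kb_1=(3\zeta_3-21/8)C_F$ is the first coefficient in (\ref{GCR}). For $3\leq m\leq M$ the factorization holds at the $\Oo(a_s^m)$ level in the gauge $X$ if and only if
\begin{equation}
\label{crit}
X^*=\Oo(a_s^{m-2})~,\quad\text{or}\quad X^*=\xa+\Oo(a_s^{m-2})~,\quad\text{or}\quad X^*=\xs+\Oo(a_s^{m-2})~.
\end{equation}
In particular, for $M=\infty$ exactly three flavour-independent gauges give the factorization in all orders, namely $0$, $\xa$ and $\xs$.
\end{theorem}
\begin{pf}
As in \cite{GM,MG}, differentiate $\ab(a_s,\xi)$ with respect to $\ln\mu^2$:
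\begin{equation}
\label{chain}
\bb(\ab)=-a_s^2B\,\frac{\partial\ab}{\partial a_s}+a_s^3\,\xi\,G\,W~.
\end{equation}
Insert this in (\ref{GCR}) and set $\beta_0=b$. The first term drops out, and
\begin{equation}
\label{rem}
\Delta_{csb}^*=a_s^3\,\xi\,G^*W^*\,\big(\Kb_1+\Oo(a_s)\big)+\Oo(a_s^{M+1})~.
\end{equation}
Now use the Lemma to divide $W^*$ by $\xi-\xa$ and $G^*$ by $\xi-\xs$. The remainders vanish by (\ref{def}), and both quotients are $-C_A/8+\Oo(a_s)$. This proves (\ref{main}).

Next apply the Lemma to $f=\Delta_{csb}(a_s,X)/a_s^2$ and $P=B(a_s,X)$. Together with (\ref{restr}) it shows that (\ref{fact}) is equivalent to $\Delta^*_{csb}(a_s,X^*)=\Oo(a_s^{m+1})$. Since $\Kb_1\neq0$ and $\mathbb A$ has no zero divisors, by (\ref{main}) this is equivalent to
\[
X^*(X^*-\xa)(X^*-\xs)=\Oo(a_s^{m-2})~.
\]
At most one of the three factors vanishes at $a_s=0$, so that factor must itself be $\Oo(a_s^{m-2})$. This is (\ref{crit}).
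\end{pf}

Let us derive the expansions (\ref{AF}) and (\ref{SM}). Put $\xa=-1+x_1a_s+x_2a_s^2+\dots$ in $W^*=0$. By (\ref{d2}), $\delta_2'(-1)$ does not depend on $n_f$. The first two orders therefore give
\begin{align*}
\frac{C_A}{8}x_1&=\delta_2'(-1)=\Big(\frac{67}{384}-\frac7{32}\zeta_3\Big)C_A^2~,\\
\frac{C_A}{8}x_2&=\big[x_1\delta_2''+\delta_3'\big]_{\xi=-1,\;\beta_0=0}
=x_1\Big(\frac{3}{64}\zeta_3-\frac{13}{96}\Big)C_A^2+\Big(\frac{4529}{36864}-\frac{205}{512}\zeta_3+\frac{95}{384}\zeta_5\Big)C_A^3~,
\end{align*}
and (\ref{AF}) follows. For $\xs=-3+x_1a_s+x_2a_s^2+\dots$ we use $G^*=(G-B)^*$. By (\ref{root}), $b=b_1a_s+\dots$ with $b_1=C_A(7C_A+11C_F)/16$. From (\ref{s01}) and (\ref{s2}), taken at $\xi=-3$ and $\beta_0=0$,
\begin{align*}
\frac{C_A}{8}x_1&=\sigma_1=-\frac3{32}C_A^2~,\\
\frac{C_A}{8}x_2&=x_1\sigma_1'+b_1\frac{\partial\sigma_1}{\partial\beta_0}+\sigma_2\\
&=\frac{9}{512}C_A^3-\frac{3}{256}C_A^2(7C_A+11C_F)+\Big(\frac{23}{256}+\frac3{64}\zeta_3\Big)C_A^3+\frac{33}{256}C_A^2C_F~.
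\end{align*}
The terms with $C_F$ cancel, and (\ref{SM}) follows. According to (\ref{crit}), the linear terms of (\ref{AF}) and (\ref{SM}) restore the factorization at the $\Oo(a_s^4)$ level. For $M\geq5$ the quadratic terms restore it at the $\Oo(a_s^5)$ level.

The series $\xs$ describes a common zero of $\beta$ and $\gamma$, that is, the twin fixed point of \cite{Ryttov,GMRS}. This provides an independent check. For $SU(3)$ and $n_f=16$ the five-loop fixed point lies at $a_s/4=0.0031434$ and $\xi=-3.02738$ \cite{GM}. At this coupling (\ref{SM}) gives $-3.02736$.

For numerical $\xi$, Theorem 1 contains the findings of \cite{KM17}. At $m=3$ it selects $\xi=0,-1,-3$, and at the next order (\ref{main}) gives
\begin{equation}
\label{resid}
\Delta^*_{csb}\big|_{\xi=-1}=\frac1{32}\Big(\frac{67}{48}-\frac74\zeta_3\Big)\Kb_1C_A^3a_s^4+\dots~,\qquad
\Delta^*_{csb}\big|_{\xi=-3}=\frac9{128}\Kb_1C_A^3a_s^4+\dots~.
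\end{equation}
The factorization found there is thus partial because of a single term, proportional to $C_FC_A^3$.

The function $K$ in the three exact gauges follows from (\ref{GCR}) and (\ref{chain}):
\begin{equation}
\label{K}
K=\frac{a_s}{\ab}\,\Kb(\ab)\,J~,\qquad J=\frac{\bb}{\beta}=\frac{\partial\ab}{\partial a_s}-a_s\,\frac{\xi\,G\,W}{B}~.
\end{equation}
For $\xi=0,\xa,\xs$ the last fraction is regular by the Lemma and (\ref{def}). This statement about $J$ holds in all orders and does not rely on (\ref{GCR}). Write $J=1+(2\delta_1+j_1)a_s+(3\delta_2+j_2)a_s^2+\dots$, with $\delta_{1,2}$ evaluated at $\xi=0,-1,-3$ respectively. Then
\begin{equation}
\label{K123}
K_1=\Kb_1~,\quad K_2=\Kb_2+(2\delta_1+j_1)\Kb_1~,\quad
K_3=\Kb_3+(3\delta_1+j_1)\Kb_2+(3\delta_2+j_2)\Kb_1~,
\end{equation}
with $\Kb_2$ from \cite{BK} and $\Kb_3$ from \cite{BCK}. In the gauge $\xa$ we have $\delta_1'(-1)=0$ and $W=\Oo(a_s^2)$ for all $n_f$. In the gauge $\xs$ we have $G-B=-\frac3{16}C_A\beta_0a_s+\Oo(a_s^2)$, and
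\begin{gather*}
\frac GB=1-\frac3{16}C_Aa_s+\dots~,\qquad
\frac{\partial\ab}{\partial a_s}=1+2\delta_1a_s+\Big(3\delta_2-\frac38C_A^2\Big)a_s^2+\dots~,\\
W=\frac{C_A}4+\Big[\Big(\frac{51}{128}-\frac5{16}\zeta_3\Big)C_A^2-\frac56C_A\beta_0\Big]a_s+\dots~.
\end{gather*}
Substitution in (\ref{K}) gives
\begin{equation}
\label{j}
j_1^{\rm AF}=j_2^{\rm AF}=0~,\qquad
j_1^{\rm SM}=\frac34C_A~,\qquad j_2^{\rm SM}=\Big(\frac{111}{128}-\frac{15}{16}\zeta_3\Big)C_A^2-\frac52C_A\beta_0~.
\end{equation}
Equations (\ref{K123}) and (\ref{j}) give the completely factorized $\Oo(a_s^4)$ GCR in two non-Landau gauges. Its coefficients are polynomials in $C_F$, $C_A$ and $T_Fn_f$, as in the $\MS$ scheme.

The dependence of the gauges on $a_s$ can be removed in two ways. The first is to keep the mMOM coupling and make the finite renormalization of the gauge parameter
\begin{equation}
\xi=Z\,\widetilde\xi~,\qquad Z=\frac{\widetilde\xi+1}{6}\,\xs-\frac{\widetilde\xi+3}{2}\,\xa=1+\Oo(a_s)~.
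\end{equation}
It maps $\widetilde\xi=0,-1,-3$ to $\xi=0,\xa,\xs$. In terms of $\widetilde\xi$ the three numerical values found in \cite{KM17}, and no others, give the factorization in every order up to $M$.

The second way is to let $\xi$ depend on $n_f$. For $X=x_0+\lambda\beta_0$ with $x_0=-1$ or $-3$, equation (\ref{root}) gives $X^*=x_0+\lambda b_1a_s+\Oo(a_s^2)$. At any fixed $N_c$, the criterion (\ref{crit}) then shows that the factorization at the $\Oo(a_s^4)$ level is complete for the coupling-independent values
\begin{equation}
\xi=-1+\frac{(67/3-28\zeta_3)\,\beta_0}{7C_A+11C_F}~,\qquad \xi=-3-\frac{12\,\beta_0}{7C_A+11C_F}~.
\end{equation}

Like $\xi=-1$ and $\xi=-3$, all these conditions are imposed at the normalization point and are not preserved by the evolution in $\mu$. There is also a non-Landau solution that is preserved. A series $X=\sum_{k\geq0}x_ka_s^k$ is a renormalization group trajectory if
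\begin{equation}
\label{traj}
X\,G(a_s,X)+a_sB(a_s,X)\,\frac{dX}{da_s}=0~.
\end{equation}
For $x_0\neq0$ the lowest order requires $x_0=-3+8\beta_0/C_A$, the known one-loop fixed point of the gauge parameter \cite{OZ,TS}. At order $a_s^k$, $k\geq1$, equation (\ref{traj}) expresses $[3C_A/8+(k-1)\beta_0]\,x_k$ as a polynomial in $\beta_0,x_0,\dots,x_{k-1}$. The solution therefore exists and is unique.

On this solution (\ref{K}) becomes $J=d\ab(a_s,X)/da_s$, so $K_i$ is a polynomial in $\beta_0,x_0,\dots,x_{i-2}$. Since $x_0$ and $x_1$ are polynomial in $\beta_0$, the factorization holds at the $\Oo(a_s^4)$ level in the sense of (\ref{fact}). In higher orders it holds in a weaker sense. The only possible flavour-dependent denominators of $K_i$ are products of the factors $3C_A+8k\beta_0$, $k\geq1$, which do not vanish at $\beta_0=0$ or in any asymptotically free theory.

\section{The generalized Crewther relation in other gauge-dependent schemes}

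Call a scheme \textit{regular} if $\ab/a_s$ and $\xb/\xi$ are regular series of the form $1+\Oo(a_s)$. Then $B$, $G$, $W$ defined by (\ref{BGW}) are regular, and the leading terms of $B$ and $G$ are the same as in the mMOM scheme. The definition of $f^*$, the root $\xs$ of $G^*$ and equation (\ref{rem}) carry over, because only these facts were used to obtain them. The next statement extends the $\Oo(a_s^3)$ result of \cite{GKM} for $\xi=-3$.

\begin{theorem}
(i) In every regular scheme the factorization holds in all orders up to $M$ in the gauge $\xs=-3+\Oo(a_s)$ defined by $G^*=0$.

(ii) Let $\xi$ be defined by the MOM condition $\xi=\xb(1+\Pi)$. Then $\xs=-3-\frac34C_Aa_s+\Oo(a_s^2)$ for any definition of the coupling. The constant gauge $\xi=-3$ gives the factorization at the $\Oo(a_s^4)$ level if and only if $\delta_1'(-3)$ vanishes at $\beta_0=0$.
\end{theorem}
\begin{pf}
Part (i) follows from (\ref{rem}) and the Lemma. In part (ii) the scheme shares $\xi$, and hence $\gamma$, with the mMOM scheme. By the chain rule its $\beta$-function is a linear combination of the mMOM functions $\beta$ and $\xi\gamma$ with regular coefficients. The mMOM solution of $B=G=0$, re-expanded in the new coupling, therefore solves the same equations in the new scheme, where the solution is unique. The two couplings differ by $\Oo(a_s^2)$, so the linear term of (\ref{SM}) is unchanged. Hence $G^*(a_s,-3)=-\frac3{32}C_A^2a_s+\Oo(a_s^2)$, and (\ref{rem}) gives
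\[
\Delta^*_{csb}\big|_{\xi=-3}=\frac9{32}\,\Kb_1C_A^2\;\delta_1'(-3)\big|_{\beta_0=0}\;a_s^4+\Oo(a_s^5)~.
\]
The Lemma completes the proof.
\end{pf}

The condition $\delta_1'(-3)=0$ is met by a standard scheme, the MOM scheme of the background field method \cite{Rebhan,JT}. The one-loop self-energy of the background field with quantum gauge parameter $\xi$ (see \cite{Rebhan,BP}) gives
\begin{equation}
\delta_1=-\Big[\frac{67}{36}-\frac{(1-\xi)(7+\xi)}{16}\Big]C_A+\frac59n~,\qquad
\delta_1'=-\frac{C_A}{8}(\xi+3)~.
\end{equation}
The one-loop anomalous dimension of $\xi$ is the usual one. The coefficient $\delta_2$, which is the only other one entering the $\Oo(a_s^4)$ GCR, is polynomial in $\xi$ and $n_f$ \cite{JT}. At $\xi=-3$ both $W^*$ and $G^*$ are thus $\Oo(a_s)$, whichever regular definition of $\xi$ is used, and (\ref{rem}) gives $\Delta_{csb}^*=\Oo(a_s^5)$. So \textit{in the background field MOM scheme the constant gauge $\xi=-3$ gives complete factorization at the $\Oo(a_s^4)$ level}. By (\ref{K}), its coefficients are (\ref{K123}) with $j_1=0$ and $j_2=3\delta_2'(-3)$.

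We return finally to the question raised in \cite{KM17,GKM} of how the factorization is related to the gauge independence of the scheme. In particular gauges this independence is not necessary. If the factorization is required in all gauges, it is necessary up to a choice of scale.

\begin{theorem}
Let $M=\infty$. A regular scheme has the all-order factorization for every real $\xi$ if and only if $a_s(\mu^2)=\hat a_s(\mu^2e^{L})$, where $\hat a_s=\ab+\Oo(\ab^{\,2})$ is a regular gauge-independent coupling and $L$ is a regular series in $\ab$, which may depend on $\xb$.
\end{theorem}
\begin{pf}
Let $\hat\beta=\bb\,d\hat a_s/d\ab$. The shifted coupling is defined by its Taylor series,
\[
\hat a_s(\mu^2e^L)=\hat a_s+\hat\beta H~,\qquad H=L+\frac{L^2}{2}\frac{d\hat\beta}{d\hat a_s}+\dots~,
\]
in which the coefficient of $L^k$ in $H$ is $\Oo(\hat a_s^{k-1})$. The last equation can be solved for $L$ order by order, and $L$ is regular exactly when $H$ is. The condition of the Theorem is therefore equivalent to $a_s=\hat a_s+\hat\beta H$ with a regular $H$.

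If this condition holds, then $\beta=\hat\beta\,(1+H\,d\hat\beta/d\hat a_s+\mu^2dH/d\mu^2)$. So $\bb/\beta$ is a regular series $1+\Oo(a_s)$, and (\ref{K}) gives the factorization for every $\xi$.

Conversely, the factorization for every real $\xi$ means that $\Delta^*_{csb}=\bb^{\,*}(\Kb/\ab)^*$ vanishes identically. Hence $\bb^{\,*}=0$, and by the Lemma $\bb=J\beta$ with a regular, invertible $J=1+\Oo(a_s)$. In the $\MS$ variables write $a_s=F(\ab,\xb)$, so that
\[
\beta=\bb\,\frac{\partial F}{\partial\ab}+\xb\,\overline\gamma\,\frac{\partial F}{\partial\xb}~.
\]
Let $\beta_0=\overline b(\ab)$ be the root of $\bb/\ab^{\,2}$, which does not depend on $\xb$. At this root $\bb$ and $\beta$ vanish, while $\xb\,\overline\gamma$ is a non-zero series. Thus $\partial F/\partial\xb$ vanishes there, and $\hat a_s=F|_{\beta_0=\overline b}$ is gauge independent. The Lemma, applied to $(F-\ab)/\ab^{\,2}$, shows that $F-\hat a_s$ is a regular multiple of $\bb$, and hence of $\hat\beta$.
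\end{pf}

Equation (\ref{rem}) thus accounts for the special gauges found in \cite{KM17}. The one-term GCR holds precisely when, at the zero of the $\beta$-function, either the gauge parameter stops running or the coupling is stationary with respect to it. In the mMOM scheme the first possibility gives $\xi=0$ and $\xs$, and the second gives $\xa$.

\end{document}
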